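\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HV}{H^1_V(\mathbb{R}^N)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\;\vert\;}
\newcommand{\dif}{\,\mathrm{d}}

\title[Confined Choquard equations]
{An elementary approach to Choquard equations with confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
 -\Delta u+Vu=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u
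 \qquad\text{in }\R^N,
\]
with $p>1$, $\frac1p>\frac{N-2}{N+\alpha}$ and a continuous potential
$V\ge0$ that grows faster than $1+\abs{x}^{\frac{N+\alpha}{p}-N}$.
We give a short proof of the theorem of Van Schaftingen and Xia that a
groundstate exists. One estimate on level sets, obtained from H\"older's
inequality, replaces both the Stein--Weiss and the
Hardy--Littlewood--Sobolev inequalities and covers all exponents at once.
Their two other existence theorems, on solutions of unbounded energy and on
least energy nodal solutions, then follow by iterating one explicit map,
with no deformation lemma and no separate treatment of $p=2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Choquard equation
\begin{equation}\tag{$\mathcal{C}$}\label{eqC}
 -\Delta u+Vu=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u
 \qquad\text{in }\R^N.
\end{equation}
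Throughout, $N\ge1$, $\alpha\in(0,N)$, $p\in(1,+\infty)$,
$V\in C(\R^N;[0,+\infty))$, and $I_\alpha(x)=A_\alpha\abs{x}^{\alpha-N}$ is
the Riesz kernel. Changing the constant $A_\alpha>0$ only multiplies the
solutions by a constant; we normalize it so that
$I_\alpha=I_{\alpha/2}\ast I_{\alpha/2}$ \cite[Corollary 5.10]{LL}.
By a solution we mean a weak solution in the energy space $\HV$ of
Section~\ref{sectionEmbedding}. Its energy is
\[
 J_p(u)=\frac12\int_{\R^N}\abs{\nabla u}^2+V\abs{u}^2
 -\frac1{2p}\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^p,
\]
and a \emph{groundstate} is a nontrivial solution whose energy is minimal
among nontrivial solutions.

For a positive constant potential, groundstates exist in the range
$\frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha}$ \cite{L,Lions,MV}; the
survey \cite{MVSReview} describes this theory and its physical origins.
Van Schaftingen and Xia discovered that the second restriction on $p$ can be
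traded for growth of the potential. Our main purpose is to give a simpler
proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{VSX}}]\label{thmGround}
Assume that
\begin{equation}\label{eqHyp}
 \frac1p>\frac{N-2}{N+\alpha}
 \qquad\text{and}\qquad
 \lim_{\abs{x}\to+\infty}\frac{V(x)}{1+\abs{x}^{\frac{N+\alpha}{p}-N}}=+\infty.
\end{equation}
Then \eqref{eqC} admits a groundstate.
\end{theorem}

A Poho\v{z}aev identity shows that the growth condition is sharp
\cite[Section 5]{VSX}; we do not return to this point. A counterpart for
the fractional Laplacian is given in \cite{MP}.

The difficulty in Theorem~\ref{thmGround} is to prove that the nonlocal term
is finite and weakly continuous. The proof in \cite{VSX} uses the
Hardy--Littlewood--Sobolev inequality when $p>\frac{N+\alpha}{N}$, and the
Stein--Weiss inequality \cite{SW} together with superposition operators
between weighted spaces when $p\le\frac{N+\alpha}{N}$. We need none of these
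tools. We bound the nonlocal term by the \emph{measures of the level sets}
of $u$ (Lemma~\ref{lemLevel}). The potential controls the low levels and the
Sobolev inequality controls the high ones, so that the weight and the kernel
never have to be estimated together.

Lemma~\ref{lemLevel} is not new as an inequality: it follows from O'Neil's
convolution theorem in Lorentz spaces \cite{ON}. The case that we need has a
proof of a few lines, which starts from the layer cake formula as in
\cite[proof of Theorem 4.3]{LL}. The weighted $L^2$ embedding and the final
extremal argument are standard, and are essentially those of \cite{VSX}.

\medskip

The two other existence theorems of \cite{VSX} can be simplified as well.
The first one is about multiplicity.

\begin{theorem}[{\cite[Theorem 1.2]{VSX}}]\label{thmMany}
Under the assumption \eqref{eqHyp}, there are solutions $u_k$ of
\eqref{eqC} such that $J_p(u_k)\to+\infty$ as $k\to\infty$.
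\end{theorem}

In place of the fountain theorem \cite{B}, we apply the Borsuk--Ulam theorem
directly to the iterates of the normalized gradient $T$ of the nonlocal term.
This iteration is the generalized power method, and its monotonicity
\eqref{eqMonotone} can be found in the work of Journ\'ee, Nesterov,
Richt\'arik and Sepulchre \cite[Section 3]{JNRS}. Gradient methods were used
to construct Lusternik--Schnirelmann critical values by Kratochv\'{\i}l and
Ne\v{c}as \cite{KN}.

\medskip

The last theorem is about solutions that change sign. Its assumptions force
$\alpha>(N-4)_+$.

\begin{theorem}[{\cite[Theorem 1.3]{VSX}}]\label{thmNodal}
Assume that $p\ge2$, that $\frac1p>\frac{N-2}{N+\alpha}$ and that
$V(x)\to+\infty$ as $\abs{x}\to+\infty$. Then \eqref{eqC} has sign-changing
solutions, and $J_p$ attains its infimum among them.
\end{theorem}

The proof in \cite{VSX} minimizes $J_p$ on the Nehari nodal set and uses a
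degree argument when $p>2$, and then passes to the limit $p\searrow2$; see
also \cite{Y}, and \cite{GV,GMV} for constant potentials. We treat all
$p\ge2$ together: if no solution changed sign, the iterates of $T$ would
push a whole circle towards the positive and the negative cones, which
connectedness forbids. This is a discrete version of the method of invariant
sets of a descending flow \cite{LS,BLW}, which is applied to a Choquard
equation in \cite{CHYY}. The idea of combining the strong maximum principle
with a renormalization of negative parts is taken from \cite{VSX,GMV}.

\medskip

Section~\ref{sectionEmbedding} establishes the compactness of the nonlocal
term. Theorem~\ref{thmGround} is deduced at the beginning of
Section~\ref{sectionGroundstates}, the rest of which is devoted to
Theorem~\ref{thmMany}. Theorem~\ref{thmNodal} is proved in
Section~\ref{sectionNodal}.

\section{Function spaces and a compact embedding}\label{sectionEmbedding}

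From now on we assume \eqref{eqHyp}, and we set
\[
 \theta:=\frac{N+\alpha}{Np},\qquad
 \gamma:=\max\Bigl\{\frac{N+\alpha}{p}-N,\,0\Bigr\},
 \qquad\text{so that}\qquad 0<\theta\le1+\frac{\gamma}{N}.
\]
The space $\HV$ is the completion of $C^\infty_c(\R^N)$ for the scalar
product
\[
 (u,v)_V:=\int_{\R^N}\nabla u\cdot\nabla v+Vuv,
\]
whose norm is written $\norm{\cdot}_V$. For a measurable function $u$, let
\[
 \G(u):=\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^p
 =\int_{\R^N}\bigl(I_{\alpha/2}\ast\abs{u}^p\bigr)^2,
 \qquad \norm{u}_Q:=\G(u)^{\frac1{2p}}.
\]
By Minkowski's inequality, first in $L^p(I_{\alpha/2}(x-y)\dif y)$ and then
in $L^{2p}(\mathrm{d}x)$, the quantity $\norm{\cdot}_Q$ satisfies the
triangle inequality. It is the Coulomb norm of \cite[Section 2]{MMV}.

\begin{lemma}\label{lemWeight}
The space $\HV$ embeds continuously in $H^1(\R^N)$ and compactly in
$L^2(\R^N;\abs{x}^\gamma\dif x)$.
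\end{lemma}

\begin{proof}
Let $\eta\in C^\infty_c(\R^N)$ equal $1$ near the compact set $\{V\le1\}$,
so that $(1-\eta)^2+\abs{\nabla\eta}^2\le CV$. The Poincar\'e inequality for
$\eta u$ gives
\[
 \norm{u}_{L^2}\le C\norm{\nabla(\eta u)}_{L^2}+\norm{(1-\eta)u}_{L^2}
 \le C\norm{u}_V.
\]
For each $\varepsilon>0$ we have $\abs{x}^\gamma\le\varepsilon V(x)$ outside
some ball $B(0,R)$, and hence
\[
 \int_{\R^N}\abs{x}^\gamma\abs{u}^2
 \le\varepsilon\norm{u}_V^2+R^\gamma\int_{B(0,R)}\abs{u}^2.
\]
Compactness follows from Rellich's theorem.
\end{proof}

The next estimate does not involve the potential. We write $\abs{E}$ for the
Lebesgue measure of a set $E$.

\begin{lemma}\label{lemLevel}
There is a constant $C$ such that for every measurable $u:\R^N\to\R$, with
$E_t:=\{\abs{u}>t\}$,
\[
 \norm{u}_Q^2\le C\int_0^\infty\abs{E_t}^\theta\,t\dif t.
\]
\end{lemma}

\begin{proof}
We may assume that the integral $\Lambda$ on the right is finite. As
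$\abs{E_t}$ is nonincreasing in $t$, we have $t^2\abs{E_t}^\theta\le2\Lambda$.
Since $p\theta=1+\frac\alpha N$, this gives
\[
 \Gamma:=\int_0^\infty\abs{E_t}^{1+\frac\alpha N}\,t^{2p-1}\dif t
 \le(2\Lambda)^{p-1}\Lambda.
\]
For any set $E$ of finite measure,
$I_\alpha\ast\chi_E\le C\abs{E}^{\alpha/N}$, as one sees by splitting the
convolution at distance $\abs{E}^{1/N}$. We insert
$\abs{u}^p=p\int_0^\infty\chi_{E_t}t^{p-1}\dif t$ twice in $\G(u)$, use
symmetry, and substitute $s=rt$:
\begin{align*}
 \G(u)&=2p^2\int_0^\infty\!\!\int_0^t
 \Bigl(\int_{E_t}I_\alpha\ast\chi_{E_s}\Bigr)(st)^{p-1}\dif s\dif t\\
 &\le C\int_0^1\Bigl(\int_0^\infty
 \abs{E_{rt}}^{\frac\alpha N}\abs{E_t}\,t^{2p-1}\dif t\Bigr)r^{p-1}\dif r.
\end{align*}
By H\"older's inequality for the measure $t^{2p-1}\dif t$, the inner
integral is at most
\[
 (r^{-2p}\,\Gamma)^{\frac{\alpha}{N+\alpha}}\,\Gamma^{\frac{N}{N+\alpha}}
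 =r^{-\frac{2p\alpha}{N+\alpha}}\,\Gamma.
\]
The integral in $r$ converges because $\frac{2\alpha}{N+\alpha}<1$.
Therefore $\G(u)\le C\Gamma\le C\Lambda^p$.
\end{proof}

\begin{proposition}\label{propCompact}
We have $\norm{u}_Q\le C\norm{u}_V$ on $\HV$. If $u_n\rightharpoonup u$
weakly in $\HV$, then $\norm{u_n-u}_Q\to0$, and in particular
$\G(u_n)\to\G(u)$.
\end{proposition}

\begin{proof}
Let $u\in\HV$. We cut the integral of Lemma~\ref{lemLevel} at a level
$\tau>0$.

At least half of the set $E_t$ lies outside the ball of measure
$\abs{E_t}/2$ centred at the origin, so that
$\abs{E_t}^{1+\gamma/N}\le C\int_{E_t}\abs{x}^\gamma$. Since
$0<\theta\le1+\frac\gamma N$, we also have
$s^\theta\le\tau^{-3}+C_\tau s^{1+\gamma/N}$ for all $s\ge0$. Thus, by
Fubini's theorem,
\[
 \int_0^\tau\abs{E_t}^\theta\,t\dif t
 \le\frac1\tau+C_\tau\int_{\R^N}\abs{x}^\gamma\abs{u}^2.
\]

The first condition in \eqref{eqHyp} reads $\frac\theta2>\frac12-\frac1N$,
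so we can fix $q\in(2,+\infty)$ with $\frac12-\frac1N<\frac1q<\frac\theta2$.
The Chebyshev and Sobolev inequalities give
$\abs{E_t}\le Ct^{-q}\norm{u}_V^q$, which we use for $t>\tau$. As
$q\theta>2$, we arrive at
\[
 \norm{u}_Q^2\le\frac C\tau+C_\tau\int_{\R^N}\abs{x}^\gamma\abs{u}^2
 +\frac{C\norm{u}_V^{q\theta}}{\tau^{q\theta-2}},
\]
where $C$ does not depend on $\tau$. With $\tau=1$, Lemma~\ref{lemWeight}
shows that $\norm{\cdot}_Q$ is bounded on the unit ball of $\HV$, which is
the first assertion. For the second, we apply the estimate to $u_n-u$. The
middle term tends to $0$ as $n\to\infty$ by Lemma~\ref{lemWeight}, and we
then let $\tau\to+\infty$.
\end{proof}

Finally, for $u,\varphi\in\HV$ we have
\begin{equation}\label{eqF}
 \frac1{2p}\,\frac{\mathrm{d}}{\mathrm{d}t}\G(u+t\varphi)\Big\vert_{t=0}
 =\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u\,\varphi
 =:(F(u),\varphi)_V.
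\end{equation}
Indeed, let $w=\abs{u}+\abs{\varphi}$. For $\abs{t}\le1$, the derivative of
the integrand of the double integral $\G(u+t\varphi)$ is dominated by
$2p\,I_\alpha(x-y)w(x)^pw(y)^p$, whose integral is
$2p\,\G(w)\le C(\norm{u}_V+\norm{\varphi}_V)^{2p}$. The same bound shows
that the linear form in \eqref{eqF} is continuous in $\varphi$, so it does
define an element $F(u)\in\HV$. The equation \eqref{eqC} means that
$F(u)=u$.

\section{Groundstates and multiplicity of solutions}
\label{sectionGroundstates}

Let $S$ be the unit sphere of $\HV$ and let
\[
 \K:=\{u\in S\st F(u)=\G(u)\,u\}.
\]
For $u\in S$ and $\lambda>0$, the function $\lambda u$ solves \eqref{eqC} if
and only if $\lambda^{2p-2}F(u)=u$. Since $(F(u),u)_V=\G(u)>0$, the
nontrivial solutions are exactly the functions $\lambda u$ with $u\in\K$ and
$\lambda^{2p-2}\G(u)=1$, and their energy is
\begin{equation}\label{eqEnergy}
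 J_p(\lambda u)=\frac{p-1}{2p}\,\G(u)^{-\frac1{p-1}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmGround}]
By Proposition~\ref{propCompact}, $\G$ attains its maximum $M>0$ on the
closed unit ball of $\HV$ at some point $u$, and $u\in S$ by homogeneity.
For each $\varphi\in\HV$, the function
$t\mapsto M\norm{u+t\varphi}_V^{2p}-\G(u+t\varphi)$ is nonnegative and
vanishes at $t=0$. Its derivative there is zero, so $F(u)=Mu$ by
\eqref{eqF}. Hence $u$ belongs to $\K$ and maximizes $\G$ on $\K$. By
\eqref{eqEnergy}, $M^{-1/(2p-2)}u$ is a groundstate.
\end{proof}

To find other points of $\K$, we note that $\norm{F(u)}_V\ge\G(u)>0$ on $S$
and we define
\[
 T:S\to S,\qquad Tu:=\frac{F(u)}{\norm{F(u)}_V}.
\]
This map is odd, and $\K$ is its set of fixed points. We keep the notation
$M=\max_S\G$, and we set $S_c:=\{u\in S\st\G(u)\ge c\}$.

\begin{lemma}\label{lemIteration}
The map $T$ is continuous and $\G(Tu)\ge\G(u)$ on $S$. Moreover, for every
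$c>0$:
\begin{enumerate}
\item[(i)] if $u\in S_c$, then
$\sum_{j\ge0}\norm{T^{j+1}u-T^ju}_V^2\le M/c$;
\item[(ii)] if $u_n\in S_c$ and $\norm{Tu_n-u_n}_V\to0$, then a subsequence
of $(u_n)$ converges strongly to a point of $\K\cap S_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\G=\norm{\cdot}_Q^{2p}$ is convex. Hence, for $u\in S$,
\begin{equation}\label{eqMonotone}
 \G(Tu)-\G(u)\ge2p\,(F(u),Tu-u)_V
 =p\,\norm{F(u)}_V\norm{Tu-u}_V^2\ge\G(u)\norm{Tu-u}_V^2.
\end{equation}
This gives the monotonicity and, by summation, (i).

Next we show that $F(u_n)\to F(u)$ strongly whenever
$u_n\rightharpoonup u$. Choose $\varphi_n\in S$ with
$\norm{F(u_n)-F(u)}_V=(F(u_n)-F(u),\varphi_n)_V$. Arguing along
subsequences, we may assume that $\varphi_n\rightharpoonup\varphi$. For
$t>0$, convexity gives
$2pt\,(F(u_n),\varphi_n)_V\le\G(u_n+t\varphi_n)-\G(u_n)$, and so, by
Proposition~\ref{propCompact},
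\[
 \limsup_{n\to\infty}\norm{F(u_n)-F(u)}_V
 \le\frac{\G(u+t\varphi)-\G(u)}{2pt}-(F(u),\varphi)_V.
\]
The right-hand side tends to $0$ with $t$, which proves the claim. In
particular, $T$ is continuous.

In (ii) we may assume that $u_n\rightharpoonup u$. Then $\G(u)\ge c$, so
$F(u_n)\to F(u)\ne0$. Thus $(Tu_n)$ converges strongly, hence so does
$(u_n)$, and the limit is a fixed point of $T$ in $S_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMany}]
By \eqref{eqEnergy}, it suffices to find for each $\varepsilon>0$ a point of
$\K$ at which $\G\le\varepsilon$. Let $(e_i)_{i\ge1}$ be an orthonormal basis
of $\HV$. There is $k$ such that $\G\le\varepsilon$ on
$S\cap\{e_1,\dots,e_k\}^\perp$; otherwise a sequence converging weakly to
$0$ would contradict Proposition~\ref{propCompact}. Let $\Sigma$ be the unit
sphere of the span of $e_1,\dots,e_{k+1}$, and let $c:=\min_\Sigma\G>0$.

The Borsuk--Ulam theorem states that every odd continuous map from a
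$k$-dimensional sphere to $\R^k$ has a zero. For each $n\ge1$, it provides
$v\in\Sigma$ such that $T^nv$ is orthogonal to $e_1,\dots,e_k$. Then
$c\le\G(T^jv)\le\G(T^nv)\le\varepsilon$ for $0\le j\le n$. By
Lemma~\ref{lemIteration}~(i), one of the points $v,Tv,\dots,T^{n-1}v$, which
we call $u_n$, satisfies $\norm{Tu_n-u_n}_V^2\le M/(cn)$. By
Lemma~\ref{lemIteration}~(ii), a subsequence of $(u_n)$ converges to some
$u\in\K$, and $\G(u)\le\varepsilon$.
\end{proof}

\section{Nodal solutions of least energy}\label{sectionNodal}

In this section $p\ge2$. Then $\frac{N+\alpha}{p}<N$, so the assumptions of
Theorem~\ref{thmNodal} amount to \eqref{eqHyp}. We write $u^+=\max(u,0)$ and
$u^-=\min(u,0)$. By Lemma~\ref{lemWeight}, cut-off and mollification, $\HV$
consists of the functions $u\in H^1(\R^N)$ with
$\int_{\R^N}V\abs{u}^2<+\infty$. As in $H^1(\R^N)$, the maps
$u\mapsto u^\pm$ are therefore continuous on $\HV$, and $(u^+,u^-)_V=0$. We
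measure the change of sign of $u$ by
\[
 m(u):=\min\{\norm{u^+}_V,\norm{u^-}_V\}.
\]

\begin{lemma}\label{lemParts}
For every $c>0$ there is $L\ge1$ such that, for all $u\in S_c$,
\[
 \norm{(Tu)^\pm}_V\le L\norm{u^\pm}_Q
 \qquad\text{and}\qquad m(Tu)\le L\,m(u).
\]
\end{lemma}

\begin{proof}
The identity $I_\alpha=I_{\alpha/2}\ast I_{\alpha/2}$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eqCS}
 \int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{w}^p
 \le\norm{u}_Q^p\norm{w}_Q^p\qquad\text{for all }u,w\in\HV.
\end{equation}
Let $u\in S_c$ and $v=(Tu)^\pm$. Then
$(F(u),v)_V=\norm{F(u)}_V\norm{v}_V^2\ge c\norm{v}_V^2$, and
$\abs{u}^{p-2}uv\le\abs{u^\pm}^{p-1}\abs{v}$ pointwise. By H\"older's
inequality for the measure $(I_\alpha\ast\abs{u}^p)\dif x$ and by
\eqref{eqCS},
\[
 c\norm{v}_V^2
 \le\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u^\pm}^{p-1}\abs{v}
 \le\norm{u}_Q^p\norm{u^\pm}_Q^{p-1}\norm{v}_Q.
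\]
Both assertions follow, because $\norm{\cdot}_Q\le C\norm{\cdot}_V$,
$\norm{u^\pm}_V\le\norm{u}_V=1$ and $p-1\ge1$.
\end{proof}

We shall use the strong maximum principle in the following form
\cite[Theorem 9.10]{LL}: if $V$ is locally bounded and
$u\in H^1(\R^N)\setminus\{0\}$ satisfies $u\ge0$ and $-\Delta u+Vu\ge0$ in
the sense of distributions, then $u>0$ almost everywhere.

\begin{lemma}\label{lemNodalLimit}
Let $c>0$ and $u_n\in S_c$. If $\norm{Tu_n-u_n}_V\to0$ and
$m(Tu_n)>\frac12m(u_n)$ for every $n$, then a subsequence of $(u_n)$
converges strongly to a sign-changing element of $\K\cap S_c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemIteration}~(ii), we may assume that $u_n\to u\in\K\cap S_c$
strongly and almost everywhere. Suppose that $u$ does not change sign, say
$u\ge0$. Since a positive multiple of $u$ solves \eqref{eqC}, the maximum
principle gives $u>0$ almost everywhere. As $\norm{u_n^-}_V\to0$ and
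$\norm{u_n^+}_V\to1$, Lemma~\ref{lemParts} yields, for large $n$,
\[
 \norm{u_n^-}_V=m(u_n)<2m(Tu_n)\le2L\norm{u_n^-}_Q.
\]
Hence $u_n^-\ne0$, and $v_n:=u_n^-/\norm{u_n^-}_V$ satisfies
$\norm{v_n}_Q>1/(2L)$. But for almost every $x$ we have $v_n(x)=0$ for all
large $n$, because $u_n(x)\to u(x)>0$. The bounded sequence $(v_n)$ thus
converges weakly to $0$ in $\HV$, contrary to
Proposition~\ref{propCompact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNodal}]
Let $\Sigma$ be the unit circle of any two-dimensional subspace of $\HV$,
and let $c:=\min_\Sigma\G>0$.

\medbreak
\noindent\textbf{Step 1.} \emph{Some element of $\K\cap S_c$ changes sign.}
\medbreak

Suppose not. By Lemma~\ref{lemNodalLimit}, there is $\delta>0$ such that
$m(Tu)\le\frac12m(u)$ whenever $u\in S_c$ and $\norm{Tu-u}_V\le\delta$. By
Lemma~\ref{lemIteration}, an orbit starting on $\Sigma$ stays in $S_c$ and
makes at most $k:=M/(c\delta^2)$ steps longer than $\delta$. By
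Lemma~\ref{lemParts}, each of these steps multiplies $m$ by at most $L$.
Therefore
\[
 m(T^nu)\le(2L)^k\,2^{-n}\qquad\text{for all $u\in\Sigma$ and $n\ge1$}.
\]
On the other hand, for each $n$ the function
$u\mapsto\norm{(T^nu)^+}_V-\norm{(T^nu)^-}_V$ is odd and continuous on the
circle $\Sigma$, so it vanishes somewhere. At that point
$m(T^nu)=1/\sqrt2$, which is impossible for large $n$.

\medbreak
\noindent\textbf{Step 2.} \emph{The least energy is attained.}
\medbreak

By Step 1, there is a sequence $(u_n)$ in $S_c$ that is maximizing for $\G$
among the sign-changing elements of $\K$. Since $Tu_n=u_n$ and $m(u_n)>0$,
Lemma~\ref{lemNodalLimit} applies and provides a maximizer. By
\eqref{eqEnergy}, the corresponding solution of \eqref{eqC} has the least
energy among sign-changing solutions.
\end{proof}

\begin{remark}
As in \cite{VSX}, this solution also minimizes $J_p$ on the Nehari nodal
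set, which consists of the functions $w\in\HV$ with $w^\pm\ne0$ and
$(F(w),w^\pm)_V=\norm{w^\pm}_V^2$. Indeed, such a function satisfies
$\G(w)=\norm{w}_V^2$. If $z=sw^++tw^-\in S$, then \eqref{eqCS} and Jensen's
inequality give
\[
 \norm{w}_V\,\G(z)^{\frac12}
 \ge\abs{s}^p\norm{w^+}_V^2+\abs{t}^p\norm{w^-}_V^2\ge\norm{w}_V^{2-p}.
\]
Thus $c\ge\norm{w}_V^{2-2p}$ for the plane spanned by $w^+$ and $w^-$. By
Step 1 and \eqref{eqEnergy}, there is a sign-changing solution of energy at
most $\frac{p-1}{2p}\norm{w}_V^2=J_p(w)$.
\end{remark}

\end{document}
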